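\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper, total={6in, 8in}]{geometry}

\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\UW}{UW}
\DeclareMathOperator{\Int}{Int}
\newcommand{\e}{\varepsilon}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\wt}{\widetilde}

\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{lem}{Lemma}
\newtheorem{thm}{Theorem}
\newtheorem*{thmone}{Theorem 1$'$}
\newtheorem*{thmtwo}{Theorem 2$'$}
\newtheorem*{thmthree}{Theorem 3$'$}

\title{Urysohn Width and Surgeries via Recoloring}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give short proofs of the estimates of Berdnikov and Isley that compare the Urysohn width of a generalized connected sum with the widths of its summands, and of their estimates for universal covers. All our maps take values in one fixed complex, and we control their fibers by renaming its vertices. This removes the need for simplicial approximation, for building new target complexes, and for Borel--Moore homology. An example shows that one of the reverse estimates has to be corrected.
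\end{abstract}

\section{Introduction}

Urysohn width quantifies how far a metric space is from being $k$-dimensional. It comes from dimension theory, and through Gromov's work it became a tool in the study of systoles and of scalar curvature \cite{Gr83,Gr96}.

\begin{definition}
The \emph{Urysohn $k$-width} $\UW_k(Z)$ is the infimum of $\sup_{p\in P}\diam g^{-1}(p)$ over all proper continuous maps $g:Z\to P$ to simplicial complexes of dimension at most $k$.
\end{definition}

Berdnikov and Isley \cite{BI} studied how it changes under the following surgery. Let $M_1,M_2$ be complete connected Riemannian $n$-manifolds, possibly with boundary. Let $A$ be a compact $n$-manifold with nonempty boundary, embedded in the interior of each $M_i$ with the same induced Riemannian metric. Throughout the paper,
$$\Sigma=\partial A,\qquad X_i=M_i\setminus\Int A,\qquad N=M_1\#_AM_2=X_1\cup_\Sigma X_2 .$$
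All spaces carry their path metrics, and a subscript shows where a distance is measured. We number the theorems as in \cite{BI}. A prime marks an estimate in the reverse direction.

\begin{thm}\label{general}
For every $k$ and for $i=1,2$,
$$\UW_k(M_i)\le 2\UW_k(N)+\diam_{M_i}A .$$
\end{thm}

\begin{thmone}
For every $k$,
$$\UW_k(N)\le 2\max_i\UW_k(M_i)+\diam_N\Sigma .$$
\end{thmone}

Topological assumptions remove the factor $2$. A condition on $\pi_1(\Sigma)$ is understood to apply to each component of $\Sigma$.

\begin{thm}\label{refined}
Let $n\ge3$, and assume one of the following:
\begin{itemize}
\item[a)] $k=1$, and either $\pi_1(\Sigma)\to\pi_1(X_j)$ is trivial for some $j$, or $H^1(\Sigma;\Z)=0$;
\item[b)] $k=n-1$, the $M_j$ are oriented and have no boundary, and $\Sigma$ is connected.
\end{itemize}
Then for $i=1,2$,
$$\UW_k(M_i)\le \UW_k(N)+\diam_{M_i}A .$$
\end{thm}

\begin{thmtwo}
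Let $n\ge3$, and assume one of the following:
\begin{itemize}
\item[a)] $k=1$, and either $\pi_1(\Sigma)\to\pi_1(M_i)$ is trivial for both $i$, or $H^1(\Sigma;\Z)=0$;
\item[b)] $k=n-1$, $\Sigma$ is connected, and either $A$ is oriented, or both $X_i$ are oriented with $\partial X_i=\Sigma$;
\item[c)] $k\ge1$ and $A$ is a ball.
\end{itemize}
Then
$$\UW_k(N)\le \max_i\UW_k(M_i)+\diam_N\Sigma .$$
\end{thmtwo}

The last two theorems concern universal covers, which we mark with a tilde. In a cover, distances on $A$ or $\Sigma$ are measured on a single lift. The choice of lift does not matter, since deck transformations are isometries.

\begin{thm}\label{cover}
Let $n\ge3$, let $A$ and $\Sigma$ be simply connected, and let $d_{\wt M_1}\le C\,d_{\wt N}$ on $\Sigma$, where $C\ge1$. Assume that $k=1$, or that $k=n-1$ and the $M_i$ have no boundary. Then
$$\UW_k(\wt M_1)\le C\UW_k(\wt N)+2\diam_{\wt M_1}A .$$
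\end{thm}

\begin{thmthree}
Let $A$ and $\Sigma$ be simply connected (which forces $n\ge3$), and let $d_{\wt N}\le C'd_{\wt M_1}$ on $\Sigma$, where $C'\ge1$. Assume that $k=1$, or that $k=n-1$, or that $k\ge1$ and $A$ is a ball. Then
$$\UW_k(\wt N)\le C'\max_i\UW_k(\wt M_i)+2\diam_{\wt N}\Sigma .$$
\end{thmthree}

These are the statements of \cite{BI}, with two differences. First, Theorem~3$'$ for $k=n-1$ no longer requires the $M_i$ to have empty boundary. Second, Theorem~1$'$ appears there with $\UW_k(M_1)+\UW_k(M_2)$ in place of twice the maximum. That version is false, and the argument given for it yields the bound above. As noted in \cite{BI}, a qualitative form of Theorem~\ref{cover} for connected sums and $k=n-1$ was obtained earlier in (\cite{DDJ}, Theorem 7.14).

Let us say what is simplified. In \cite{BI} a nearly optimal map is made simplicial, and then its target is rebuilt. For Theorem~\ref{general} a subcomplex is collapsed and the quotient is triangulated. For Theorems~\ref{refined} and~\ref{cover}, cells are attached to kill homotopy groups, a null-homotopy is found using obstruction theory and Borel--Moore homology, and a duplicate of part of the target is glued in to keep that null-homotopy away from distant fibers.

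We use a single target, the $k$-skeleton of the infinite simplex, and call its vertices colors. It is already $(k-1)$-connected, and \emph{every} self-map of its vertex set is simplicial. To prove Theorem~\ref{general}, we merge the colors that occur on $\Sigma$. To prove Theorems~\ref{refined} and~\ref{cover}, we merge the colors that do not. The second operation does two jobs. It turns an arbitrary extension over $A$ into one with small fibers, and it makes a map constant outside a compact set, so that ordinary homology suffices.

Several ideas are taken from \cite{BI}: extending over $A$ by a constant or by a null-homotopy, the free group and degree arguments behind Lemma~\ref{null}, the rerouting of paths, and the description of the covers. Lemma~\ref{mesh} is a form of the classical description of width by open covers; see (\cite{BB}, Section 1) and (\cite{Gu}, Lemma 0.8). Viewing partitions of unity as maps to a full complex is also standard \cite{Dy,CDV}. Our proofs rely only on textbook topology.

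Section~\ref{s:merge} introduces colorings and proves Theorems~\ref{general} and~1$'$. Section~\ref{s:keep} treats Theorems~\ref{refined} and~2$'$, and Section~\ref{s:cover} treats the covers. Section~\ref{s:example}, on which the proofs do not depend, explains the change in Theorem~1$'$.

\section{General Case: merging the colors of $\partial A$}\label{s:merge}

Fix $k$. Let $\Delta$ be the simplicial complex with vertex set $\N$ whose simplices are all the sets of at most $k+1$ vertices. We give it the weak topology, so each compact subset lies in a finite subcomplex. Being the $k$-skeleton of a contractible complex, $\Delta$ is $(k-1)$-connected.

\begin{definition}
A \emph{coloring} of a space $Z$ is a continuous map $f:Z\to\Delta$. A color $v\in\N$ \emph{occurs} at $x$ if the $v$-th barycentric coordinate of $f(x)$ is positive. The points where $v$ occurs form its \emph{class}. The \emph{mesh} of $f$ is the supremum of the diameters of the classes.
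\end{definition}

The next lemma applies to $M_i$, $N$ and their covers, by the Hopf--Rinow theorem.

\begin{lem}\label{mesh}
Suppose that $Z$ is $\sigma$-compact and that its closed subsets of finite diameter are compact. Then $\UW_k(Z)$ is the infimum of the meshes of the colorings of $Z$.
\end{lem}

\begin{proof}
Each fiber of a coloring lies in a class. A coloring of finite mesh is proper, since the preimage of a compact set is closed and is covered by finitely many classes.

Conversely, let $g:Z\to P$ be a proper map to a $k$-complex with fibers of diameter at most $w$. Since $g$ is closed, each $p\in P$ has a neighborhood whose preimage lies within $\e$ of $g^{-1}(p)$. Subdivide $P$ so that each open vertex star lies in such a neighborhood, as one can for any open cover (\cite{Mu}, \S16). The image of $g$ lies in a countable subcomplex, which we embed in $\Delta$ by numbering its vertices. Now $g$ itself is a coloring of mesh at most $w+2\e$.
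\end{proof}

Every map $\N\to\N$ extends to a simplicial map $\Delta\to\Delta$. Given a coloring $f$ and a nonempty set $S$ in its domain, choose a color $v$ that occurs on $S$, and define two such maps:
\begin{itemize}
\item $m_S$ sends the colors that occur on $S$ to $v$, and fixes the others;
\item $r_S$ fixes the colors that occur on $S$, and sends the others to $v$.
\end{itemize}
Then $m_S\circ f$ is constant on $S$. The coloring $r_S\circ f$ agrees with $f$ on $S$ and uses only colors that occur on $S$.

We also need to compare the two metrics on $X_i$.

\begin{lem}\label{dist}
Let $Y,Z$ be $M_i,N$ in either order, and let $x,y\in X_i$. The distance $\rho(x)$ from $x$ to $\Sigma$ is the same in $Y$ and in $Z$, and
$$d_Z(x,y)\le d_Y(x,y)+\diam_Z\Sigma .$$
\end{lem}

\begin{proof}
A path from $x$ cannot leave $X_i$ before it meets $\Sigma$, which gives the first claim. If a path in $Y$ from $x$ to $y$ stays in $X_i$, its length is at least $d_Z(x,y)$. Otherwise it meets $\Sigma$, and its length is at least $\rho(x)+\rho(y)\ge d_Z(x,y)-\diam_Z\Sigma$.
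\end{proof}

From now on we use Lemma~\ref{mesh} without mention. We assume that the right-hand side of each estimate is finite, and consider only colorings of finite mesh.

\begin{proof}[Proof of Theorem~\ref{general}]
Let $f$ be a coloring of $N$ of mesh $w$. Restrict $m_\Sigma\circ f$ to $X_i$ and extend it over $A$ by the constant $v$. By Lemma~\ref{dist}, the class of $v$ lies within $w$ of $A$, so its diameter is at most $2w+\diam_{M_i}A$. Any other class lies in $X_i$ and in a class of $f$, so by the same lemma its diameter is at most $w+\diam_{M_i}A$.
\end{proof}

\begin{proof}[Proof of Theorem~1$'$]
Let $f_1,f_2$ be colorings of $M_1,M_2$ of mesh at most $w$, with no color in common. Send every color that occurs on $\Sigma$ in either of them to one such color $v$. The restrictions to $X_1$ and $X_2$ now glue to a coloring of $N$. By Lemma~\ref{dist}, the class of $v$ lies within $w$ of $\Sigma$, and the other classes have diameter at most $w+\diam_N\Sigma$.
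\end{proof}

\section{Refined Case: keeping the colors of $\partial A$}\label{s:keep}

To avoid the factor $2$, we keep the colors of $\Sigma$ distinct. Any null-homotopy will do for this purpose, with no control on where it goes.

\begin{lem}\label{extend}
Let $k\ge1$, and let $B$ be a compact manifold with nonempty boundary. A coloring of $\partial B$ that is null-homotopic on each component extends to a coloring of $B$ that uses only colors occurring on $\partial B$.
\end{lem}

\begin{proof}
Since $\Delta$ is path connected, the coloring is homotopic to a constant. Run the homotopy along a collar to obtain some extension $F:B\to\Delta$, and take $r_{\partial B}\circ F$.
\end{proof}

The topological assumptions enter through the following lemma, in which $Y$ is one of $M_i$, $N$ or their covers.

\begin{lem}\label{null}
Let $f$ be a coloring of $Y$ of finite mesh, and let $S\subset Y$ be a compact connected $(n-1)$-manifold without boundary. Then $f|_S$ is null-homotopic in each of these cases:
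\begin{itemize}
\item[a)] $k=1$, and either $\pi_1(S)\to\pi_1(Y)$ is trivial or $H^1(S;\Z)=0$;
\item[b)] $k=n-1\ge2$, and $S=\partial R$ for an orientable $n$-manifold $R$ that is a closed subset of $Y$;
\item[c)] $S$ bounds a ball in $Y$.
\end{itemize}
\end{lem}

\begin{proof}
Case c) is immediate. In case a), $\Delta$ is a graph, so the subgroup $f_*\pi_1(S)$ of $\pi_1(\Delta)$ is free. Either assumption makes it trivial, because a nontrivial free group maps onto $\Z$. Hence $f|_S$ lifts to the universal cover of $\Delta$, which is a tree.

In case b), let $K$ be the closure of the union of the classes that meet $S$. There are finitely many of them, so $K$ is compact. The coloring $g=r_S\circ f$ equals $f$ on $S$ and is constant outside $K$. Triangulate $R$ and add up the finitely many oriented $n$-simplices that meet $K$. The boundary of this chain is the fundamental cycle of $S$ plus a cycle outside $K$. Therefore $f_*[S]=g_*[S]=0$ in $H_k(\Delta)$.

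The complement of an open disk in the connected $k$-manifold $S$ is homotopy equivalent to a complex of dimension less than $k$. Since $\Delta$ is $(k-1)$-connected, $f$ is null-homotopic on this complement. So $f|_S$ is homotopic to a composition $S\to S^k\to\Delta$ whose first map has degree one. The second map is then zero in homology. It is null-homotopic by the Hurewicz theorem, which says that $\pi_k\to H_k$ is an isomorphism for a $(k-1)$-connected space when $k\ge2$ (\cite{Ha}, Theorem 4.32).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{refined}]
Let $f$ be a coloring of $N$ of mesh $w$. It is null-homotopic on each component of $\Sigma$ by Lemma~\ref{null}, with $R=X_i$ in case b). Keep $f$ on $X_i$ and extend it over $A$ by Lemma~\ref{extend}.

Fix a color, and let $U$ be the part of its class in $X_i$. By Lemma~\ref{dist}, $\diam_{M_i}U\le w+\diam_{M_i}A$. If the color occurs in $A$, then $U$ meets $\Sigma$, so $\rho\le w$ on $U$. In that case every point of $U\cup A$ is within $w+\diam_{M_i}A$ of every point of $A$. Thus the mesh is at most $w+\diam_{M_i}A$.
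\end{proof}

For the reverse estimate, the role of $A$ is played by the \emph{neck} $B=\{\rho\le\e\}\subset N$. We take $\e$ small enough that $B\cong\Sigma\times[-\e,\e]$.

\begin{proof}[Proof of Theorem~2$'$]
Let $f_1,f_2$ be colorings of $M_1,M_2$ of mesh at most $w$, with no color in common. By Lemma~\ref{null}, with $R=A$ or $R=X_i$ in case b), $f_i$ is null-homotopic on each component of $\Sigma$. The same then holds on the parallel copy $X_i\cap\partial B$. Color $X_i\setminus\Int B$ by $f_i$, and extend over $B$ by Lemma~\ref{extend}.

Fix a color of $f_i$, and let $U$ be the part of its class in $X_i\setminus\Int B$. The rest of the class lies in $B$. By Lemma~\ref{dist}, $\diam_NU\le w+\diam_N\Sigma$. If the color occurs in $B$, then $U$ meets $\partial B$, so $\rho\le w+\e$ on $U$. In that case every point of $U\cup B$ is within $w+\diam_N\Sigma+2\e$ of every point of $B$. Let $\e\to0$.
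\end{proof}

\section{Universal Covers}\label{s:cover}

Let $A$ and $\Sigma$ be simply connected, and call the lifts of $\Sigma$ \emph{walls}. The walls are compact and form a locally finite family. Each $X_i$ is connected, and van Kampen's theorem gives
$$\pi_1(M_i)=\pi_1(X_i),\qquad \pi_1(N)=\pi_1(X_1)*\pi_1(X_2).$$
Hence $\wt M_i$ is $\wt X_i$ with a copy of $A$ attached along every wall, and the walls cut $\wt N$ into copies of $\wt X_1$ and $\wt X_2$, which we call \emph{pieces}. Every wall separates $\wt N$. Otherwise some loop would cross it exactly once, which is impossible in a simply connected manifold.

We can now repeat the constructions of Section~\ref{s:keep} at all walls at once. Only Lemma~\ref{dist} needs a substitute.

\begin{lem}\label{distcover}
Identify $\wt X_i\subset\wt M_i$ with any piece of $\wt N$ that covers $X_i$.
\begin{itemize}
\item[a)] If $d_{\wt M_1}\le C\,d_{\wt N}$ on $\Sigma$, where $C\ge1$, then the same holds on $\wt X_1$.
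\item[b)] If $d_{\wt N}\le C'd_{\wt M_1}$ on $\Sigma$, where $C'\ge1$, then $d_{\wt N}\le C'd_{\wt M_i}$ on $\wt X_i$ for $i=1,2$.
\end{itemize}
\end{lem}

\begin{proof}
By general position, distances can be computed using paths that meet the walls finitely many times. Such a path with ends in $\wt X_i$ consists of arcs in $\wt X_i$, which have the same length in both spaces, and of excursions out of $\wt X_i$.

For a), an excursion in $\wt N$ returns through the wall by which it left, because that wall separates. If it has length $\ell$, its ends are therefore at distance at most $C\ell$ in $\wt M_1$. For b), an excursion of length $\ell$ in $\wt M_i$ stays in one copy of $A$. The same arc of $A$ lifts to $\wt M_1$, so the ends of the excursion are at distance at most $C'\ell$ in $\wt N$. In both cases, sum over the arcs and excursions.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{cover}]
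Let $f$ be a coloring of $\wt N$ of mesh $w$. Lemma~\ref{null} shows that it is null-homotopic on every wall. For $k=1$ this uses $\pi_1(\Sigma)=1$. For $k=n-1$ take $R$ to be either side of the wall, which is orientable because $\wt N$ is simply connected.

Restrict $f$ to a piece $\wt X_1$, and extend it over each copy of $A$ in $\wt M_1$ by Lemma~\ref{extend}. The part $U$ of a class that lies in $\wt X_1$ has diameter at most $Cw$ in $\wt M_1$, by Lemma~\ref{distcover}. The rest of the class lies in copies of $A$ that meet $U$. So the mesh is at most $Cw+2\diam_{\wt M_1}A$.
\end{proof}

\begin{proof}[Proof of Theorem~3$'$]
Let $f_i$ be colorings of $\wt M_i$ of mesh at most $w$. They are null-homotopic on every wall by Lemma~\ref{null}. For $k=n-1$ take $R$ to be the copy of $A$ bounded by the wall, which is simply connected and hence orientable.

Color each of the countably many pieces of $\wt N$ by the corresponding $f_i$, renaming colors so that different pieces share none. Keep these colorings outside the interiors of the lifts of the neck $B$, and extend over each lift by Lemma~\ref{extend}. The part $U$ of a class that we kept lies in one piece, so it has diameter at most $C'w$ by Lemma~\ref{distcover}. The rest of the class lies in lifts of $B$ that meet $U$. So the mesh is at most $C'w+2(\diam_{\wt N}\Sigma+2\e)$. Let $\e\to0$.
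\end{proof}

\section{A Counterexample}\label{s:example}

We show that the inequality
\begin{equation}\label{sum}
\UW_k(N)\le\UW_k(M_1)+\UW_k(M_2)+\diam_N\Sigma,
\end{equation}
stated as Theorem~1$'$ in \cite{BI}, fails for $k=1$ and $n=3$. The construction adapts the cone example in (\cite{BI}, Section 5.1).

Let $D_L$ be the Euclidean disk of radius $L\ge2$, with polar coordinates $(t,\theta)$. Cut the flat manifold $E=D_L\times S^1$ along the torus $\Sigma=\{t=1\}$ into $X_1=\{t\ge1\}$ and $X_2=\{t\le1\}$. Let $A=S^1\times D^2$ be the solid torus bounded by $\Sigma$ whose first coordinate is $\theta$, and put $M_i=X_i\cup_\Sigma A$. Extend the flat metric of $X_1$ smoothly over $A$, and then extend the metric of $A$ smoothly over $M_2$. Make both choices independently of $L$. Thus $N$ is $E$ with its metric changed on $X_2$.

As $L\to\infty$, both $\UW_1(M_2)$ and $\diam_N\Sigma$ stay bounded. Each fiber of $\theta:M_1\to S^1$ lies within a bounded distance of a radial segment, so $\UW_1(M_1)\le L+O(1)$. The right-hand side of~\eqref{sum} is therefore at most $L+O(1)$.

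Now inscribe a square in $D_L\times\{\mathrm{pt}\}$. Its sides have length $\sqrt2L$ and lie in $X_1$. By Lebesgue's covering theorem \cite{HW}, a finite open cover of a square of multiplicity at most two has a member that meets two opposite sides. So for $k=1$ every coloring of $N$ has a class containing points $x,y\in X_1$ with $d_E(x,y)\ge\sqrt2L$. The proof of Lemma~\ref{dist} gives $d_E(x,y)\le d_N(x,y)+\diam_E\Sigma$. Hence $\UW_1(N)\ge\sqrt2L-O(1)$, which contradicts~\eqref{sum} for large $L$.

The boundary plays no role here. One can cap it off with a solid torus $L\le t\le L+1$ carrying a smooth metric $dt^2+a(t)^2d\theta^2+b(t)^2d\varphi^2$, where $\varphi$ is the coordinate on the second factor of $E$, $a\ge L$, $0\le b\le1$ and $b(L+1)=0$. The fibers of $\theta$ grow by $O(1)$, and the projection $E\to D_L$ extends to a $1$-Lipschitz map. Both estimates persist, and the manifolds are now closed.

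\end{document}
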